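\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\setlist[enumerate,1]{label=\textup{(\roman*)},itemsep=0.2em}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\lis}{\triangleleft}
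\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catc}{\mathrm{Cat}^{\mathrm{cc}}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Stk}{\mathrm{Stk}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Lis}{\mathrm{Lis}}
\newcommand{\Ex}{\mathrm{Ex}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\colim}{\varinjlim}
\newcommand{\ilim}{\varprojlim}

\title{A short proof of the lisse extension theorem for weaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of Khan, a weave on schemes with étale or Nisnevich descent has a unique extension to the corresponding higher Artin stacks.
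  We give a short proof in the same axiomatic generality.
  It does not pass through $!$-descent, and it quotes no extension theorem for six functor formalisms.
  The main step is an interchange of two colimits, one along $\sharp$-direct images and one along $!$-direct images.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip 0.4em

\section*{Introduction}

For étale sheaves, the six operations on higher Artin stacks were constructed by Y.~Liu and W.~Zheng \cite{LZ}.
A.\,A.~Khan \cite{Kh} proved a version for general sheaf theories, which covers sheaves of spectra, motivic sheaves and motivic spectra.
It attaches to an Artin stack $X$ the \emph{lisse extension}
\[
  \D^\lis(X) = \ilim_{S \to X} \D(S),
\]
a limit along $*$-inverse images over the schemes $S$ that are smooth over $X$.
The statement concerns \emph{weaves}, which are six functor formalisms with five axioms for smooth morphisms and five for proper ones.\footnote{%
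  Our weaves take values in presentable $\infty$-categories.
  This is also assumed in the precise forms of the theorem in \cite[\S\S 3.4, 7.1, 7.2]{Kh}.}

\begin{thmX}[Khan]\label{thm:A}
  Let $\D$ be a weave on schemes.
  \begin{enumerate}
    \item Assume étale descent for $\D$.
    Then, up to contractible choice, exactly one weave on higher Artin stacks extends $\D$ and has underlying presheaf $\D^\lis$.
    \item Assume Nisnevich descent for $\D$.
    Then the same holds on higher $\mathrm{Nis}$-Artin stacks, which are defined using atlases with Nisnevich-local sections.
  \end{enumerate}
\end{thmX}

We give a short proof of this and of its axiomatic form, Corollary~\ref{cor:main}.

The overall plan is due to Mann \cite[\S A.5]{Ma}, building on \cite{LZ}.
One adds new objects to the category of correspondences by a right Kan extension (compare \cite[Chap.~8]{GR}), and new shriekable morphisms by a left Kan extension.
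The difficulty is to show that the second step does not change the categories $\D(X)$.
Khan first proves descent for $!$-inverse images along atlases, by Poincaré duality and monadic descent, and then converts it into the condition that Mann's theorem requires \cite[\S\S 2, 6.3]{Kh}.
One can instead use the extension theorem of Heyer and Mann \cite[\S 3.4]{HM}; see also \cite{Sch}.
That route needs $!$-descent too, and obtains it from the theory of suave morphisms in the $2$-category of kernels \cite[\S 4]{HM}.
Other constructions based on $!$-descent appear in \cite{CD,Ch,Ho}.

Our proof differs from these in three ways.

\begin{enumerate}[label=(\alph*)]
  \item \emph{There is no $!$-descent step.}
  What is needed is that $\D(X)$, for $X$ an $n$-Artin stack, is the colimit along $!$-direct images of the categories $\D(S)$, for $S$ an $(n-1)$-Artin stack shriekable over $X$.
  If $U_\bullet$ is the \v{C}ech nerve of an atlas, this is the computation
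  \[
    \colim_S \D(S)
    \simeq \colim_{S,m} \D(U_m \times_X S)
    \simeq \colim_m \D(U_m)
    \simeq \D(X).
  \]
  The outer equivalences are ordinary descent, read as a colimit along $\sharp$-direct images.
  The middle one holds because $U_m$ is itself one of the $S$.
  See Proposition~\ref{prop:key}.

  \item \emph{No extension theorem is quoted.}
  Each Kan extension is computed by fixing one leg of a correspondence.
  Day convolution then supplies the monoidal structures, and uniqueness comes from the same two adjunctions.

  \item \emph{The smooth and proper axioms are verified together.}
  Six of the ten say that a square is adjointable.
  All ten follow from one locality lemma and three short inductions.
\end{enumerate}

The interchange in (a) is an instance of a principle of Lurie \cite[Prop.~4.7.4.19]{HA}.
The reductions in (c) are of the same kind as those in \cite[\S\S 4--5]{Kh}.
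We also borrow, and reprove, two one-line arguments from \cite[Prop.~2.1.2, Lem.~3.3.1]{Kh}.
Beyond elementary facts on stacks and Kan extensions, our inputs are the general categorical results stated in Appendix~\ref{app}.

\subsection{Conventions and notation}

\subsubsection{}
We write $\Cat$ for the $\infty$-category of large $\infty$-categories.
Its subcategory $\Catc$ consists of those with small colimits and the functors preserving small colimits, and $\PrL \subseteq \Catc$ is the full subcategory of presentable ones.
Anima and index categories may be large.

\subsubsection{}\label{sssec:adm}
Classes of morphisms always contain the isomorphisms and are closed under composition.
A class $\cE$ is \emph{admissible} if it is closed under base change and contains all sections of its members.
It then has \emph{cancellation}: if $g : Y \to Z$ and $gf : X \to Z$ lie in $\cE$, so does $f$, since it factors as $X \to X\times_Z Y \to Y$.

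\section{Weaves}

We recall the definitions of \cite[\S 1]{Kh} in a form suited to the proof.

\subsection{Preweaves}

\subsubsection{}\label{sssec:grid}
Let $\cC$ be an $\infty$-category with finite limits and $\cE$ an admissible class.
The $\infty$-category $\Corr_\cE(\cC)$ has the objects of $\cC$, and its morphisms from $X$ to $Y$ are the diagrams $X \leftarrow Z \to Y$ with right leg in $\cE$.
Products in $\cC$ make it symmetric monoidal, and it receives functors from $\cC^\op$ and $\cE$.

More generally, take a diagram $K \times L \to \cC$ whose edges in the $L$-direction lie in $\cE$, and whose squares formed from an edge of $K$ and an edge of $L$ are cartesian.
It induces a functor $K^\op \times L \to \Corr_\cE(\cC)$.

\subsubsection{}
A \emph{preweave} on $(\cC,\cE)$ is a lax symmetric monoidal functor
\[ \D : \Corr_\cE(\cC) \to \PrL. \]
Members of $\cE$ are called \emph{shriekable}.
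The restriction $\D^*$ to $\cC^\op$ is a presheaf of symmetric monoidal $\infty$-categories, with transition functors $f^*$.
The restriction $\D_!$ to $\cE$ has transition functors $f_!$, which satisfy base change and the projection formula.

\subsection{Smooth and proper axioms}

\subsubsection{}
A morphism $a : \phi \to \psi$ in $\Fun(\Delta^1,\Cat)$ is a commutative square $a_1 \phi \simeq \psi a_0$.
If $\phi$ and $\psi$ have left, resp.\ right, adjoints, it has an exchange transformation
\[
  \Ex(a) : \psi^L a_1 \to a_0 \phi^L,
  \qquad\text{resp.}\qquad
  \Ex(a) : a_0 \phi^R \to \psi^R a_1.
\]
We call $a$ left, resp.\ right, \emph{adjointable} if $\Ex(a)$ is invertible.

\subsubsection{}
Let $\D$ be a preweave.
For $f : X \to Y$, write $[f]$ for the functor $f^*$ viewed as an object of $\Fun(\Delta^1,\PrL)$.
An object $\cG \in \D(Y)$ and a cartesian square
\begin{equation}\label{eq:square}
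  \begin{tikzcd}
    X' \ar{r}{g}\ar{d}{p} & Y' \ar{d}{q} \\
    X \ar{r}{f} & Y
  \end{tikzcd}
\end{equation}
give morphisms
\[
  \cG \otimes - : [f] \to [f], \qquad
  q^* : [f] \to [g], \qquad
  q_! : [g] \to [f],
\]
the last when $q$ is shriekable.
Each is named after its component $a_0$.
The components $a_1$ are $f^*\cG \otimes -$, $p^*$ and $p_!$.

\subsubsection{}
The following conditions on $f$ have two readings.
In the \emph{smooth} reading, $f_?$ is the left adjoint $f_\sharp$ of $f^*$ and ``adjointable'' means left adjointable.
In the \emph{proper} reading, $f_?$ is the right adjoint $f_*$ and ``adjointable'' means right adjointable.
\begin{enumerate}[label=(W\arabic*)]
  \item $f_?$ exists and preserves colimits.
  \item $\cG \otimes - : [f] \to [f]$ is adjointable for all $\cG$.
  \item $q^* : [f] \to [g]$ is adjointable for all $q$.
  \item $q_! : [g] \to [f]$ is adjointable for all shriekable $q$.
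  \item $f_? i_!$ is an equivalence for all shriekable sections $i$ of $f$.
\end{enumerate}
Suppose we are given subclasses of $\cE$, closed under base change, whose members are called smooth and proper.
A \emph{weave} is a preweave for which these morphisms satisfy (W1)--(W5) in the respective reading.
Since the classes are closed under base change, these are the axioms (Sm1)--(Sm5) and (Pr1)--(Pr5) of \cite{Kh}.\footnote{%
  There the transformations in (Pr3) and (Pr4) are written in terms of the square obtained by replacing all four functors with their right adjoints.
  This yields the same transformations.}

\section{Lisse extension}

\subsection{Artin stacks}

\subsubsection{}
Fix an $\infty$-category $\Spc$ of \emph{spaces}, with finite limits.
Fix classes $\Spc^\sm$ and $\Spc^\pr$, and a subclass of $\Spc^\sm$ whose members are called \emph{étale coverings}, all three closed under base change.
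\emph{Étale descent} means \v{C}ech descent along étale coverings.

A \emph{stack} is a presheaf of anima with étale descent, and spaces are assumed to be stacks.
Stacks are the sheaves for the topology generated by the étale coverings, so they form an $\infty$-topos $\Stk$ (in the next universe).
A \emph{covering} is an effective epimorphism, that is, a morphism with étale-local sections.

We write $\Pt_Y$ for the $\infty$-category of spaces over a stack $Y$.
The base change of $f : X \to Y$ to $T \in \Pt_Y$ is written $f_T : X_T \to T$.

\subsubsection{}
The following notions are defined by induction on $n \ge 0$.
\begin{itemize}
  \item The $0$-\emph{Artin} stacks are the spaces.
  For $n>0$, a stack $X$ is $n$-\emph{Artin} if it has an $(n-1)$-representable diagonal and an \emph{atlas}, meaning an $(n-1)$-smooth covering $U \to X$ by a space.
  \item A morphism $f : X \to Y$ is $n$-\emph{representable} if every $X_T$ is $n$-Artin.
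  \item It is $0$-\emph{smooth} if every $f_T$ lies in $\Spc^\sm$.
  For $n>0$, it is $n$-\emph{smooth} if every $X_T$ is $n$-Artin and has an atlas $U$ with $U \to T$ in $\Spc^\sm$.
\end{itemize}
We call $f$ \emph{smooth} if it is $n$-smooth for some $n$, and \emph{proper} if every $f_T$ lies in $\Spc^\pr$.
Thus proper morphisms are $0$-representable.
Let $\Art_n$ be the $\infty$-category of $n$-Artin stacks, and $\Art = \Art_\infty$ their increasing union.

\subsubsection{}
We use the usual consequences of these definitions, which are obtained by composing and pulling back atlases (see \cite[\S 1.3.3]{TV}).
Each $\Art_n$ is closed under finite limits.
The $n$-representable and the $n$-smooth morphisms are closed under composition and base change.
A morphism to an $n$-Artin stack is $n$-representable exactly when its source is $n$-Artin.
A morphism from an $(n-1)$-Artin stack to an $n$-Artin stack is $(n-1)$-representable.
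In particular, the \v{C}ech nerve of an atlas of an $n$-Artin stack consists of $(n-1)$-Artin stacks.

\subsection{Lisse extension of presheaves}

\begin{lem}\label{lem:prod}
  Let $U$ be an object of an $\infty$-category $\cI$ in which all products $U \times S$ exist.
  For any functor $\Phi$ on $\cI$, the projections exhibit $\Phi(U)$ as $\colim_{S \in \cI} \Phi(U \times S)$.
\end{lem}
\begin{proof}
  The functor $U \times - : \cI \to \cI_{/U}$ is a right adjoint, hence cofinal, and $U$ is final in $\cI_{/U}$.
\end{proof}

For $F : \Spc^\op \to \Cat$, put $F^\lis(X) = \ilim_{T \in \Pt_X} F(T)$.
Let $\Lis_X \subseteq \Pt_X$ be the full subcategory of spaces smooth over $X$.
Part (iv) below reconciles this definition with the one in the introduction, and has no other use.

\begin{lem}\label{lem:sheaf}
  Suppose that $F$ has étale descent.
  \begin{enumerate}
    \item $F^\lis$ sends colimits in $\Stk$ to limits.
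    So it has \v{C}ech descent along every covering $u$, and $u^*$ is conservative.
    \item Any extension of $F$ to $\Art$ with \v{C}ech descent along smooth coverings maps isomorphically to $F^\lis$.
    \item If $F$ takes values in $\PrL$, then so does $F^\lis|_{\Art}$.
    \item For $X \in \Art$ we have $F^\lis(X) \simeq \ilim_{S \in \Lis_X} F(S)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  On all presheaves, the formula for $F^\lis$ sends colimits to limits.
  By étale descent it factors through sheafification \cite[5.1.5.6, 5.5.4.20]{HTT}, which gives (i).
  Parts (ii) and (iii) follow on $\Art_n$ by induction on $n$, using descent along an atlas and (\ref{app:pr}).

  For (iv), let $\cL_k \subseteq \Stk_{/X}$ be the full subcategory of $k$-Artin stacks smooth over $X$.
  Take $k>0$ and $Z \in \cL_k$, and put $\cI = (\cL_{k-1})_{/Z}$.
  By Lemma~\ref{lem:prod}, the map $\colim_{S \in \cI} S \to Z$ becomes invertible after base change to an atlas of $Z$, so it is invertible.
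  Thus $\cL_k \to \Stk$ is left Kan extended from $\cL_{k-1}$, and by induction from $\cL_0 = \Lis_X$.
  Taking $Z = X$ gives $X \simeq \colim_{S \in \Lis_X} S$.
  Now apply (i).
\end{proof}

\subsection{Lisse extension of preweaves}

\subsubsection{}\label{sssec:E}
Fix an admissible class $\cE$ in $\Art$ containing the smooth and the proper morphisms.
For $0 \le k \le n \le \infty$, let $\cE_n^k$ consist of the $k$-representable members of $\cE$ between $n$-Artin stacks, with $\cE_\infty^\infty = \cE$.
This is an admissible class in $\Art_n$.
Put $\cE_n = \cE_n^n$.

This includes the setting of \cite[\S 3.4]{Kh}.
There one starts with an admissible class $\cE_0$ in $\Spc$ that contains $\Spc^\sm$ and $\Spc^\pr$ and is smooth-local on source and target.
The class $\cE$ consists of the morphisms that lie in $\cE_0$ after passage to atlases.
By locality it restricts to $\cE_0$, and its closure properties are checked on compatible atlases.
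The class $\Spc^\pr$ is there local on the target, so the proper representable morphisms of \cite{Kh} are our proper morphisms.

\subsubsection{}
Call a preweave $\D$ on $(\Art_n,\cE_n^k)$ \emph{lisse} if its restriction to $(\Spc,\cE_0)$ is a weave with étale descent and $\D^* \to (\D^*|_{\Spc})^\lis$ is invertible on $\Art_n$.
Lisse preweaves form a full subcategory $\cW_n^k$ of the $\infty$-category of lax symmetric monoidal functors.
Thus $\cW_0^0$ consists of the weaves on spaces with étale descent.

\begin{thm}\label{thm:ext}
  The restriction functor $\cW_\infty^\infty \to \cW_0^0$ is an equivalence.
\end{thm}

\begin{thm}\label{thm:ax}
  Let $\D \in \cW_n^k$, where $0 \le k \le n \le \infty$.
  Then every smooth and every proper morphism in $\Art_n$ satisfies \textup{(W1)--(W5)}.
\end{thm}

We prove Theorem~\ref{thm:ax} in Sect.~\ref{sec:ax} and use it to prove Theorem~\ref{thm:ext} in Sect.~\ref{sec:ext}.
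Together they give the axiomatic form of Khan's theorem \cite[Cor.~3.4.7]{Kh}.

\begin{cor}\label{cor:main}
  Let $\D$ be a weave on $(\Spc,\cE_0)$ with étale descent.
  Its extensions to a preweave on $(\Art,\cE)$ with \v{C}ech descent along smooth coverings form a contractible anima.
  The extension is a weave, and its underlying presheaf is the lisse extension of $\D^*$.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem:sheaf}, an extension has descent along smooth coverings if and only if it is lisse.
  So the anima in question is a fibre of the equivalence in Theorem~\ref{thm:ext}.
  The extension is a weave by Theorem~\ref{thm:ax}.
\end{proof}

\section{Smooth and proper axioms}\label{sec:ax}

This section proves Theorem~\ref{thm:ax}.
Fix $\D \in \cW_n^k$.
All stacks are $n$-Artin, and the shriekable morphisms are those of $\cE_n^k$.
We write $(\mathrm{W4})_l$ for (W4) restricted to $l$-representable $q$.

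\subsection{Preliminaries}

\subsubsection{}
Call a morphism $L$ in $\PrL$ \emph{dominant} if its right adjoint is conservative.
Passing to right adjoints shows two things.
First, if a composite $LM$ in $\PrL$ is dominant, then so is $L$.
Second, if $\alpha$ is a natural transformation between morphisms of $\PrL$ and $\alpha L$ is invertible for a dominant $L$, then $\alpha$ is invertible.
If $u$ is a covering and $u_\sharp$ exists, then $u_\sharp$ is dominant by Lemma~\ref{lem:sheaf}.

\begin{lem}\label{lem:mate}
  Let $a : [f] \to [f']$ be a morphism in $\Fun(\Delta^1,\PrL)$.
  Assume \textup{(W1)}, in one fixed reading, for all morphisms of stacks that occur.
  Composites of adjointable morphisms are adjointable, and $a$ is adjointable in each of the following cases.
  \begin{enumerate}
    \item There is a family of morphisms $b : [f'] \to [f'']$ with each $b$ and $ba$ adjointable, and with the $b_0$ jointly conservative.
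    \item There is a morphism $b : [f''] \to [f]$ with $b$ and $ab$ adjointable, and with $b_1$ dominant.
    \item The reading is the smooth one, and there is an adjointable $c : [u] \to [u']$ with $u$ a covering and $c_0 = a_1$, such that the pasted square $[fu] \to [f'u']$ is adjointable.
  \end{enumerate}
\end{lem}
\begin{proof}
  Exchange transformations are compatible with pasting.
  Thus $\Ex(ba)$ is composed of $b_0 \Ex(a)$ and $\Ex(b) a_1$, which gives the first claim and (i).
  Likewise $\Ex(ab)$ is composed of $a_0 \Ex(b)$ and $\Ex(a) b_1$, which gives (ii).
  In (iii), the exchange transformation of the pasted square is composed of $f'_\sharp \Ex(c)$ and $\Ex(a) u_\sharp$, and $u_\sharp$ is dominant.
\end{proof}

\subsection{(W1)--(W3)}

\begin{lem}\label{lem:points}
  Let $f : X \to Y$ be a morphism.
  Suppose that for each $T \in \Pt_Y$, the morphism $f_T$ satisfies \textup{(W1)} and \textup{(W2)}, and satisfies \textup{(W3)} and \textup{(W4)} for morphisms of spaces $q$.
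  Then $f$ satisfies \textup{(W1)--(W3)} and $(\mathrm{W4})_0$.
\end{lem}
\begin{proof}
  We have $Y \simeq \colim T$ and $X \simeq \colim X_T$ in $\Stk$.
  By Lemma~\ref{lem:sheaf}, $[f]$ is the limit of the $[f_T]$, and the transition morphisms are adjointable by hypothesis.
  By (\ref{app:adj}), $f_?$ exists and $t^* : [f] \to [f_T]$ is adjointable for each $t : T \to Y$ in $\Pt_Y$.
  The functors $t^*$ preserve colimits and are jointly conservative.
  Hence $f_?$ preserves colimits, because each $f_{T,?}$ does.
  All this also applies to any base change $g$ of $f$ as in \eqref{eq:square}.

  The remaining claims follow from Lemma~\ref{lem:mate}(i) and the following identities of morphisms in $\Fun(\Delta^1,\PrL)$:
  \begin{equation}\label{eq:three}
  \begin{gathered}
    t^* \circ (\cG \otimes -) \simeq (t^*\cG \otimes -) \circ t^*, \\
    s^* \circ q^* \simeq (qs)^*, \qquad
    t^* \circ q_! \simeq q_{T,!} \circ t'^*.
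  \end{gathered}
  \end{equation}
  Here $t$ runs over $\Pt_Y$, $s$ runs over $\Pt_{Y'}$, and $t' : Y'_T \to Y'$ is the base change of $t$.
  The last identity is (\ref{sssec:grid}) for the cube of fibred products of $X$, $T$ and $Y'$ over $Y$.
  Each right-hand side is adjointable by the hypothesis and the first paragraph.
  For the last one, note that $Y'_T$ is a space when $q$ is $0$-representable.
\end{proof}

\begin{prop}\label{prop:123}
  Every smooth or proper $f : X \to Y$ satisfies \textup{(W1)--(W3)} and $(\mathrm{W4})_0$.
\end{prop}
\begin{proof}
  For $f$ proper or $0$-smooth, apply Lemma~\ref{lem:points}.
  Let $f$ be $m$-smooth with $m>0$, and use induction on $m$.
  By the same lemma we may assume that $Y$ is a space.
  Choose an $(m-1)$-smooth covering $u : U \to X$ with $fu$ in $\Spc^\sm$.
  The claim is known for $u$, for $fu$, and for their base changes.

  The functors $u^*$ and $u^*f^*$ preserve limits and $u^*$ is conservative, so $f^*$ preserves limits.
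  By the adjoint functor theorem, $f_\sharp$ exists.
  The same argument applies to every base change of $f$.
  Now use Lemma~\ref{lem:mate}(iii), with $(a,c)$ equal to $(\cG \otimes -, f^*\cG \otimes -)$, $(q^*,p^*)$ or $(q_!,p_!)$.
  In each case the pasted square is the corresponding square for $fu$.
\end{proof}

\subsection{(W4)}

We prove $(\mathrm{W4})_l$ for all smooth and proper $f$ at once, by induction on the integer $l \le k$.
The case $l=0$ is Proposition~\ref{prop:123}.
Let $l>0$, and let $q$ in \eqref{eq:square} be shriekable and $l$-representable.
By (W3), the last identity in \eqref{eq:three}, and Lemma~\ref{lem:mate}(i), we may assume that $Y$ is a space.

Then $Y'$ is $l$-Artin.
Choose an atlas $v : V \to Y'$, and let $w : W \to X'$ be its base change.
The morphisms $v$, $w$ and $qv$ are shriekable and $(l-1)$-representable.
By induction, the squares $v_!$ for $g$ and $q_! \circ v_! \simeq (qv)_!$ for $f$ are adjointable.
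By Lemma~\ref{lem:mate}(ii), it remains to see that $w_!$ is dominant.

The diagonal $\delta : W \to W \times_{X'} W$ is shriekable, being a section of a projection.
Applying $(\mathrm{W4})_{l-1}$ with $w$ in both roles gives
\[
  w_\sharp \simeq w_\sharp \, \pr_{1,!} \, \delta_! \simeq w_! \, \pr_{2,\sharp} \, \delta_!.
\]
Since $w_\sharp$ is dominant, so is $w_!$.

\subsection{(W5)}

Let $f : X \to Y$ be smooth or proper, with a shriekable section $i$, and put $\theta = f_? i_! \un$.
For $\cF \in \D(Y)$, the projection formula for $i_!$ and (W2) give
\[
  f_? i_! \cF \simeq f_? i_! i^* f^* \cF \simeq f_?(i_!\un \otimes f^*\cF) \simeq \theta \otimes \cF.
\]
By (W3), the formation of $\theta$ commutes with base change.
Tensoring with an object of a limit of symmetric monoidal $\infty$-categories is an equivalence if it is one in each term.
So we may assume that $Y$ is a space, and we may replace $Y$ by an étale covering.
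This settles the proper and the $0$-smooth cases.

Let $f$ be $m$-smooth with $m>0$, and choose an $(m-1)$-smooth covering $u : U \to X$ with $fu$ in $\Spc^\sm$.
After base change to an étale covering of $Y$, we have $i \simeq uj$ for a section $j$ of $fu$.
Form the cartesian square
\[
  \begin{tikzcd}
    U' \ar{r}{u'}\ar{d}{i'} & Y \ar{d}{i} \\
    U \ar{r}{u} & X.
  \end{tikzcd}
\]
Then $j \simeq i'\sigma$ for a section $\sigma$ of $u'$.
Since $j$ and $i'$ are shriekable, so is $\sigma$, by (\ref{sssec:adm}).
By (W4) for $u$,
\[
  (fu)_\sharp j_! \simeq f_\sharp u_\sharp i'_! \sigma_! \simeq (f_\sharp i_!) \circ (u'_\sharp \sigma_!).
\]
By induction on $m$, both $(fu)_\sharp j_!$ and $u'_\sharp \sigma_!$ are equivalences.
Hence so is $f_\sharp i_!$.
This completes the proof of Theorem~\ref{thm:ax}. \qed

\section{Construction of the extension}\label{sec:ext}

This section proves Theorem~\ref{thm:ext}.
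Fix an integer $n \ge 1$ and consider the symmetric monoidal inclusions
\[
  \Corr_{\cE_{n-1}}(\Art_{n-1})
  \xrightarrow{\ \iota\ } \Corr_{\cE_n^{n-1}}(\Art_n)
  \xrightarrow{\ \kappa\ } \Corr_{\cE_n}(\Art_n).
\]
Call these three $\infty$-categories $\cK_0$, $\cK_1$ and $\cK_2$.
By (\ref{app:pr}) and (\ref{app:day}), a preweave defined on $\cK_r$ is a commutative algebra in $\Fun(\cK_r,\Catc)$ with presentable values.

\subsection{The interchange of colimits}

For $X \in \Art_n$, let $\cI_X \subseteq \Stk_{/X}$ be the full subcategory of those $S \to X$ in $\cE$ with $S \in \Art_{n-1}$.
It is closed under fibred products over $X$.
The maps $S \to X$ lie in $\cE_n^{n-1}$, and by cancellation so do all morphisms of $\cI_X$.

\begin{prop}\label{prop:key}
  For $\D \in \cW_n^{n-1}$ and $X \in \Art_n$, the $!$-direct images induce an equivalence
  $\colim_{S \in \cI_X} \D_!(S) \to \D(X)$ in $\Catc$.
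\end{prop}
\begin{proof}
  Let $U_\bullet$ be the \v{C}ech nerve of an atlas of $X$, augmented by $U_{-1} = X$.
  Discard the degeneracies.
  This does not affect descent \cite[6.5.3.7]{HTT}, and all remaining maps are smooth.
  Let $S$ run over $\cI_X^\triangleright$, with the cone point standing for $X$.
  By (\ref{sssec:grid}) we get a diagram
  \[
    (m,S) \longmapsto \D(U_m \times_X S), \qquad m \ge -1,
  \]
  with $*$-inverse images in $m$ and $!$-direct images in $S$.
  By (W1) and (W4), which hold by Theorem~\ref{thm:ax}, we can pass to left adjoints in the variable $m$; see (\ref{app:adj}).
  The result is a diagram in $\PrL$ with $\sharp$-direct images in $m$ and $!$-direct images in $S$.

  For each fixed $S \in \cI_X^\triangleright$ this is a colimit diagram in $\Catc$, by (\ref{app:pr}) and descent along $U_0 \times_X S \to S$.
  For each fixed $m \ge 0$ it is a colimit diagram by Lemma~\ref{lem:prod}, since $U_m \in \cI_X$.
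  Colimits commute with colimits, so it is also a colimit diagram for $m=-1$.
\end{proof}

\subsection{Adding objects}

\begin{prop}\label{prop:obj}
  The restriction $\iota^* : \cW_n^{n-1} \to \cW_{n-1}^{n-1}$ is an equivalence.
\end{prop}
\begin{proof}
  If $X \leftarrow Z \to S$ is a morphism in $\cK_1$ with $S \in \Art_{n-1}$, then $Z \in \Art_{n-1}$.
  In particular $\iota$ is fully faithful.
  Put $h_X = \Maps_{\cK_1}(X,-)$, which is covariant in $X \in \Art_n$.
  Remembering only the right leg maps $h_X(S)$ to an anima independent of $X$, with fibres $\Maps_{\Stk}(Z,X)$.

  Let $T$ and $T'$ run over all $(n-1)$-Artin stacks over $X$ and $X'$, respectively.
  As presheaves on $\Art_{n-1}$, we have $X \simeq \colim T$ and $X \times X' \simeq \colim T \times T'$.
  Comparing fibres therefore gives
  \begin{equation}\label{eq:h}
    \iota^* h_X \simeq \colim_T \iota^* h_T,
    \qquad
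    \iota^* h_{X \times X'} \simeq \colim_{T,T'} \iota^* h_{T \times T'}.
  \end{equation}

  We claim that the lax symmetric monoidal functor
  \[ \iota^* : \Fun(\cK_1,\Catc) \to \Fun(\cK_0,\Catc) \]
  is symmetric monoidal.
  The functor $\Lan_\iota$ is symmetric monoidal, and $\id \to \iota^*\Lan_\iota$ is an invertible monoidal transformation.
  So $\iota^*$ preserves the unit, and
  \[ \mu_{A,B} : \iota^*A \circledast \iota^*B \to \iota^*(A \circledast B) \]
  is invertible for $A$ and $B$ in the image of $\Lan_\iota$.
  This covers the pairs $(h_T \cdot V, h_{T'} \cdot V')$, in the notation of (\ref{app:day}).
  By \eqref{eq:h}, the colimit of these maps over $T$ and $T'$ is the map $\mu$ for $(h_X \cdot V, h_{X'} \cdot V')$.
  Such objects generate under colimits, and both sides of $\mu$ preserve colimits in each variable.
  The claim follows.

  Hence the adjunction $\iota^* \dashv \Ran_\iota$ lifts to commutative algebras.
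  Its counit is invertible because $\iota$ is fully faithful.
  For $F : \cK_0 \to \Catc$ we have
  $\Maps(V,(\Ran_\iota F)(X)) \simeq \Maps(\iota^*h_X \cdot V, F)$.
  So the first formula in \eqref{eq:h} gives
  \[ (\Ran_\iota F)(X) \simeq \ilim_T F(T), \]
  a limit along $*$-inverse images.
  That is, on underlying presheaves $\Ran_\iota$ is right Kan extension from $\Art_{n-1}$ to $\Art_n$.
  By transitivity of Kan extensions and Lemma~\ref{lem:sheaf}(iii), it sends $\cW_{n-1}^{n-1}$ into $\cW_n^{n-1}$.
  Again by transitivity, the unit is invertible on $\cW_n^{n-1}$.
\end{proof}

\subsection{Adding morphisms}

\begin{prop}\label{prop:mor}
  The restriction $\kappa^* : \cW_n^n \to \cW_n^{n-1}$ is an equivalence.
\end{prop}
\begin{proof}
  For $X \in \Art_n$, let $\cJ_X$ be the category of elements of the presheaf $\Maps_{\cE_n}(-,X)$ on $\cE_n^{n-1}$.
  Its objects are the morphisms $Z \to X$ in $\cE_n$.
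  For every $Y \in \cK_1$, composition gives an equivalence
  \begin{equation}\label{eq:weight}
    \colim_{Z \in \cJ_X} \Maps_{\cK_1}(Y,Z) \to \Maps_{\cK_2}(Y,X).
  \end{equation}
  Indeed, on the fibres over a fixed left leg $Y \leftarrow P$ this is the map
  \[ \colim_{Z \in \cJ_X} \Maps_{\cE_n^{n-1}}(P,Z) \to \Maps_{\cE_n}(P,X), \]
  and a presheaf is the colimit of the representables over it.

  Let $\D \in \cW_n^{n-1}$.
  The value $(\Lan_\kappa \D)(X)$ is the colimit of $\D$ weighted by the presheaf $\Maps_{\cK_2}(\kappa(-),X)$.
  So \eqref{eq:weight} gives
  \[ (\Lan_\kappa \D)(X) \simeq \colim_{Z \in \cJ_X} \D_!(Z), \]
  and the unit $\eta_X$ is the coprojection at $\id_X$.
  Now $\cI_X$ is a full subcategory of $\cJ_X$, and its slice over $Z \in \cJ_X$ is $\cI_Z$.
  By Proposition~\ref{prop:key}, the diagram $\D_!$ on $\cJ_X$ is therefore left Kan extended from $\cI_X$.
  Hence the composite
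  \[
    \colim_{S \in \cI_X} \D_!(S) \longrightarrow \D(X) \xrightarrow{\ \eta_X\ } \colim_{Z \in \cJ_X} \D_!(Z)
  \]
  is invertible.
  The first arrow is invertible by the same proposition, so $\eta_X$ is too.

  By (\ref{app:day}), the adjunction $\Lan_\kappa \dashv \kappa^*$ lifts to commutative algebras.
  We have shown that its unit is invertible on $\cW_n^{n-1}$.
  In particular $\Lan_\kappa$ sends $\cW_n^{n-1}$ into $\cW_n^n$.
  Since $\kappa$ is essentially surjective, $\kappa^*$ is conservative.
  By the triangle identity, the counit is then invertible on $\cW_n^n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}

The symmetric monoidal $\infty$-category $\Corr_\cE(\Art)$ is the increasing union of the $\Corr_{\cE_n}(\Art_n)$.
Hence $\cW_\infty^\infty \simeq \ilim_n \cW_n^n$.
All transition functors are equivalences by Propositions~\ref{prop:obj} and \ref{prop:mor}. \qed

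\section{Example: weaves on algebraic stacks}

\subsection{Étale descent}

Let $\Spc$ be the category of schemes, or of schemes locally of finite type over a base ring.
Take the usual smooth and proper morphisms, and take the étale surjections as étale coverings.
An algebraic space is $1$-Artin in this context, so $\Art$ is the usual $\infty$-category of higher Artin stacks.
For $\cE$ one can take the morphisms locally of finite type, or any other class as in (\ref{sssec:E}).
Corollary~\ref{cor:main} and Lemma~\ref{lem:sheaf}(iv) give Theorem~\ref{thm:A}(i).
Starting from algebraic spaces instead gives the form stated in \cite[\S 7.1]{Kh}.

\subsection{Nisnevich descent}

Now take as étale coverings the étale morphisms that are surjective on points with values in every field.
A Zariski-locally quasi-separated algebraic space has such a covering by a scheme \cite[II.6.4]{Kn}.
So these algebraic spaces give the same $\infty$-category $\Art$ as schemes do, namely that of $\mathrm{Nis}$-Artin stacks.
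Corollary~\ref{cor:main} and Lemma~\ref{lem:sheaf}(iv) give Theorem~\ref{thm:A}(ii), as well as the form stated in \cite[\S 7.2]{Kh}.

\appendix
\section{Categorical results used}\label{app}

These results are applied in the next universe where necessary.

\subsection{Adjointable diagrams}\label{app:adj}

For an $\infty$-category $K$, let $\Fun^{\mathrm{LAd}}(K,\Cat)$ be the following subcategory of $\Fun(K,\Cat)$.
Its objects are the diagrams whose transition functors have left adjoints.
Its morphisms are the transformations that are left adjointable over each edge of $K$.
Define $\Fun^{\mathrm{RAd}}(K,\Cat)$ in the same way with right adjoints.
By \cite[Cor.~4.7.4.18]{HA}, both have limits, which are preserved by the inclusions into $\Fun(K,\Cat)$.
Moreover, passage to adjoints is an equivalence
\[ \Fun^{\mathrm{LAd}}(K^\op,\Cat) \simeq \Fun^{\mathrm{RAd}}(K,\Cat) \]
compatible with evaluation at the objects of $K$.

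\subsection{Cocomplete categories}\label{app:pr}

The $\infty$-category $\Catc$ is presentably symmetric monoidal in the next universe, and $\PrL$ is a full symmetric monoidal subcategory \cite[\S 4.8.1, Lem.~4.8.4.2]{HA}.
Limits in $\Catc$ and small limits in $\PrL$ are computed in $\Cat$.
A small cocone in $\PrL$ is a colimit exactly when its right adjoints form a limit diagram in $\Cat$ \cite[5.5.3.4, 5.5.3.13, 5.5.3.18]{HTT}.

We use $\Catc$ only to allow large index categories, and we need to know that $\PrL$ is closed in it under small colimits.
This is known \cite[\S 5.1]{St}, and the argument is short.
Given a small diagram $(P_i)$ in $\PrL$, choose a regular cardinal $\lambda$ such that each $P_i$ is $\lambda$-compactly generated and the transition functors preserve $\lambda$-compact objects.
Let $C$ be the colimit in $\Cat$ of the small subcategories of $\lambda$-compact objects.
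A cocone from $(P_i)$ to $V \in \Catc$ is a functor $C \to V$ that sends a certain small set of cocones to colimit diagrams.
By \cite[5.1.5.6, 5.5.4.20]{HTT}, such functors are corepresented by an accessible localization of the $\infty$-category of presheaves of small anima on $C$, which is presentable.

\subsection{Day convolution}\label{app:day}

Let $\cK$ be a large symmetric monoidal $\infty$-category.
Day convolution $\circledast$ is a symmetric monoidal structure on $\Fun(\cK,\Catc)$ that preserves colimits in each variable.
Its commutative algebras are the lax symmetric monoidal functors; see \cite{Gl} or \cite[\S 2.2.6]{HA}.

Write $h_X = \Maps_\cK(X,-)$, and write $h_X \cdot V$ for its objectwise copower with $V \in \Catc$.
The objects $h_X \cdot V$ generate under colimits, and there are natural isomorphisms
\[ (h_X \cdot V) \circledast (h_{X'} \cdot V') \simeq h_{X \otimes X'} \cdot (V \otimes V'). \]

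Let $\phi : \cK \to \cK'$ be symmetric monoidal.
Then $\Lan_\phi$ is symmetric monoidal and sends $h_X \cdot V$ to $h_{\phi X} \cdot V$.
Its lax symmetric monoidal right adjoint $\phi^*$ acts on algebras by restriction of lax symmetric monoidal functors; see \cite[Cor.~3.8]{Ni} or \cite[\S 3]{BMS}.

Finally, an adjunction whose left adjoint is symmetric monoidal lifts to commutative algebras, with the same underlying functors, unit and counit \cite[Cor.~7.3.2.7, Rem.~7.3.2.13]{HA}.

\begin{thebibliography}{BMS}

\bibitem[BMS]{BMS} S.~Ben-Moshe, T.\,M.~Schlank, \emph{Higher semiadditive algebraic K-theory and redshift}, Compos. Math. \textbf{160} (2024). arXiv:2111.10203.

\bibitem[Ch]{Ch} C.~Chowdhury, \emph{Six-functor formalisms III: the construction and extension of 6FFs}. arXiv:2412.20548.

\bibitem[CD]{CD} C.~Chowdhury, A.~D'Angelo, \emph{Non-representable six-functor formalisms}. arXiv:2409.20382.

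\bibitem[GR]{GR} D.~Gaitsgory, N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol.~I}, Math. Surveys Monogr. \textbf{221} (2017).

\bibitem[Gl]{Gl} S.~Glasman, \emph{Day convolution for $\infty$-categories}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[HM]{HM} C.~Heyer, L.~Mann, \emph{6-functor formalisms and smooth representations}. arXiv:2410.13038.

\bibitem[Ho]{Ho} F.~H\"ormann, \emph{Six-functor-formalisms on higher stacks}. arXiv:2204.02927.

\bibitem[Kh]{Kh} A.\,A.~Khan, \emph{Lisse extensions of weaves}. arXiv:2501.04114.

\bibitem[Kn]{Kn} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. \textbf{203} (1971).

\bibitem[LZ]{LZ} Y.~Liu, W.~Zheng, \emph{Enhanced six operations and base change theorem for higher Artin stacks}. arXiv:1211.5948.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170} (2009).

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

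\bibitem[Ma]{Ma} L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}. arXiv:2206.02022.

\bibitem[Ni]{Ni} T.~Nikolaus, \emph{Stable $\infty$-operads and the multiplicative Yoneda lemma}. arXiv:1608.02901.

\bibitem[Sch]{Sch} P.~Scholze, \emph{Six-functor formalisms}. arXiv:2510.26269.

\bibitem[St]{St} G.~Stefanich, \emph{Presentable $(\infty,n)$-categories}. arXiv:2011.03035.

\bibitem[TV]{TV} B.~To\"en, G.~Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~902.

\end{thebibliography}

\end{document}
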